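# An upper bound on top quark decay to the 125 GeV Higgs boson in the BLMSSM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We recalculate $t\to ch$ at one loop in the supersymmetric model with gauged baryon and lepton numbers (BLMSSM). We obtain a manifestly finite amplitude, exact in all mixings, and from it an analytic upper bound that holds for arbitrary soft terms and phases. For a stable vacuum, an aligned Higgs boson and exotic Yukawa couplings at most 1, the exotic loops give ${\rm Br}(t\to ch)\le2.4\times10^{-6}\lambda^4(1\,{\rm TeV}/M)^4$. Here $\lambda$ is the largest coupling of ordinary to exotic quarks, and $M\ge1$ TeV is the lightest exotic colored mass. The value $10^{-3}$ reported earlier would need $\lambda>4.5$.

## I. Introduction

The decay $t\to ch$ is a clean probe of new physics, since its branching ratio in the standard model (SM) is of order $10^{-14}$ or less [1]. The present limits are $3.4\times10^{-4}$ from ATLAS [2] and $3.7\times10^{-4}$ from CMS [3].

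The decay has been studied repeatedly in the minimal supersymmetric standard model (MSSM) [4–6]. Cao et al. [5] found at most $3\times10^{-6}$ in a constrained scan. Dedes et al. [6] gave the full one-loop expressions. They showed in a mass-insertion expansion that the leading vertex and self-energy terms cancel, and found numerically that color-breaking minima limit the remainder. In a simplified model, Liu, Yan and Zhang [7] found that a large trilinear coupling raises the rate to about $10^{-5}$. These results rest on scans, chosen points or truncated expansions, so they do not bound the rate on the whole parameter space.

The BLMSSM [8,9] contains exotic quarks that couple to all three generations through singlets $X,X'$. Gao, Feng, Sun, Zhang and Zhao [10] calculated the resulting loops and concluded that ${\rm Br}(t\to ch)$ can reach $10^{-3}$. We know of no later recalculation.

In this paper we replace that estimate by an exact one-loop formula and a proved bound. The bound involves only the lightest physical mass and norms of couplings. It applies to any loop of new scalars and fermions that do not mix with SM fields, so it also covers the gluino, neutralino and chargino loops.

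Several tools are known: the Higgs low-energy theorem [11], dimension shifts in Feynman integrals [12], divided differences in flavor physics [6,13], and stability limits on trilinear terms [14]. The new step is to take divided differences in the Higgs background at the gauge-equivalent points $\pm v$. Only physical masses then appear, and no expansion in the mixing is needed.

Section II describes the relevant part of the model. Section III derives the amplitude and the bound, Section IV evaluates them, and Section V is a summary.

## II. The exotic sector of the model with gauged B and L

We use the Lagrangian of Ref. [10], with $\langle X\rangle=\langle X'\rangle=0$ and no kinetic mixing. The superpotential terms that we need are

$$
\begin{aligned}
\mathcal W\supset{}&\lambda_QQ_4Q_5^c\Phi_B+\lambda_UU_4^cU_5\varphi_B+\mu_B\Phi_B\varphi_B+Y_{u_4}Q_4H_uU_4^c+Y_{u_5}Q_5^cH_dU_5\\
&+\lambda_1^qQ_qQ_5^cX+\lambda_2^qU_q^cU_5X'+\mu_XXX' ,
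\end{aligned}\tag{1}
$$

where $q$ labels the up-type quark mass eigenstates. We put $\lambda=\max|\lambda_{1,2}^{c,t}|$.

Give the neutral Higgs fields the values $h(\sin\beta,\cos\beta)/\sqrt2$, so that the vacuum is at $h=v$. With rows $(Q_5^c,U_4^c)$ and columns $(Q_4,U_5)$, the mass matrix of the exotic charge-2/3 quarks is

$$
\mathcal M(h)=\begin{pmatrix}m_Q&y_5h\\ y_4h&m_U\end{pmatrix}.\tag{2}
$$

Up to signs, $m_Q=\lambda_Qv_B/\sqrt2$, $m_U=\lambda_U\bar v_B/\sqrt2$, $y_4=Y_{u_4}\sin\beta/\sqrt2$ and $y_5=Y_{u_5}\cos\beta/\sqrt2$.

In the basis $(\tilde Q_4,\tilde Q_5^{c*},\tilde U_5,\tilde U_4^{c*})$, the exotic squark mass-squared matrix is

$$
S(h)=S_0+hA+h^2\Lambda .\tag{3}
$$

The matrix $A$ connects doublets with singlets, while $S_0$ and $\Lambda$ do not. Moreover, $\Lambda={\rm diag}(|y_4|^2,|y_5|^2,|y_5|^2,|y_4|^2)$ plus electroweak $D$-terms of modulus below $0.05$.

Every loop that we consider comes from a Lagrangian of the form

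$$
-\mathcal L=\phi^\dagger S(h)\phi+\Big[\bar\Psi_R\mathcal M(h)\Psi_L+\phi^\dagger\bar\Psi(a_qP_L+b_qP_R)q+{\rm h.c.}\Big].\tag{4}
$$

Here $\mathcal M$ is at most linear in $h$, and $S$ has the form (3). The couplings $a_q,b_q$ are vectors in the tensor product of the fermion and scalar index spaces. There are two exotic loops:

- **(F)** exotic quarks with the scalars $X,X'^*$, whose masses do not depend on $h$;
- **(S)** exotic squarks with the Dirac fermion $\tilde X$, whose mass is $\mu_X$.

In both cases $\|a_q\|=|\lambda_1^q|$ and $\|b_q\|=|\lambda_2^q|$. Gaugino and higgsino loops have the same form, because a Majorana mass leaves the relevant Feynman rules unchanged.

We join the right- and left-handed fermion indices in one Hermitian matrix,

$$
F(h)=\begin{pmatrix}0&\mathcal M\\ \mathcal M^\dagger&0\end{pmatrix}=F_0+hY ,\tag{5}
$$

with $a_q$ in the first block and $b_q$ in the second. The eigenvalues of $F(v)$ are plus and minus the physical masses, and the fermion propagator is $i(\not k+F)/(k^2-F^2)$.

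Let $P$ represent the element $-1$ of $SU(2)_L$. Gauge invariance gives

$$
PF(h)P=F(-h),\qquad PS(h)P=S(-h),\qquad Pa_q=-a_q,\qquad Pb_q=b_q .\tag{6}
$$

In particular, the spectra at $h=v$ and $h=-v$ are the same.

## III. Calculation of the $t\to ch$ process

We define

$$
\mathcal L_{\rm eff}=-h^0\,\bar c\,(g_LP_L+g_RP_R)\,t+{\rm h.c.}\tag{7}
$$

and set $m_c=0$. It suffices to treat $g_R$, since $g_L$ follows from $a\leftrightarrow b$. Until Section III E we work in the alignment limit $\cos(\beta-\alpha)=0$.

### A. The one-loop amplitude

For $m_c=0$, the only self-energy diagram that survives is the one with the Higgs boson on the top line. As in Ref. [6], this gives

$$
g_R=\Gamma-\Sigma(v)/v ,\tag{8}
$$

where $\Gamma$ is the on-shell vertex and $\Sigma(h)$ is the $\bar c_Lt_R$ self-energy at zero momentum.

Let $\kappa$ be the Euclidean loop momentum squared, and put

$$
R=(F+i\sqrt\kappa)^{-1},\qquad \bar R=R^\dagger,\qquad E=R\bar R=(\kappa+F^2)^{-1},\qquad G=(\kappa+S)^{-1}.
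$$

Brackets $\langle\cdot\rangle$ denote the average over the two signs of $\sqrt\kappa$, so $\langle R\rangle=FE$. In dimensional regularization,

$$
16\pi^2\,\Sigma(h)=-\int_0^\infty\!\kappa\,d\kappa\;a_c^\dagger\,\langle R(h)\rangle\otimes G(h)\,b_t .\tag{9}
$$

We compute the vertex in the mass basis. Let $m_1$ and $m_2$ be the masses next to the Higgs vertex, on the charm and top sides, and let $m_3$ be the third mass. For a fermion, $m_i=|f_i|$ with $f_i$ an eigenvalue of $F(v)$. The Feynman denominator is

$$
\Delta=\Delta_0-x_2\rho,\qquad \Delta_0=\sum_ix_im_i^2,\qquad \rho=x_1m_h^2+x_3m_t^2 .
$$

Write $\int_x$ for the integral over $x_1+x_2+x_3=1$, and $S'=A+2v\Lambda$. We use $\bar u_c\!\not p_c=0$, $\not p_tu_t=m_tu_t$ and $2p_c\cdot p_t=m_t^2-m_h^2$. The contributions to $16\pi^2\Gamma$ are then as follows.

| Higgs attached to | between $a_c^\dagger$ and $b_t$ | between $a_c^\dagger$ and $a_t$ |
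|---|---|---|
| fermion line | $Y_{12}\int_x\big[2\ln\Delta+{\rm const}+(f_1f_2-x_2\rho)/\Delta\big]$ | $m_tY_{12}\int_x\big[f_1-x_2(f_1+f_2)\big]/\Delta$ |
| scalar line | $S'_{12}\int_xf_3/\Delta$ | $m_tS'_{12}\int_xx_2/\Delta$ |

Suppose that $m_1,m_2\ge M>m_t$. Then $x_2\rho/\Delta_0\le m_t^2/M^2<1$, so the expansion in $\rho$ converges for any $m_3$.

Put $D_i=\kappa+m_i^2$ and $N=n_1+n_2+n_3+3$. Combining denominators and integrating over $\kappa$ shows that, for $1\le r<N$,

$$
\int_x\frac{x_1^{n_1}x_2^{n_2}x_3^{n_3}}{\Delta_0^r}=\frac{n_1!\,n_2!\,n_3!}{(r-1)!\,(N-r-1)!}\int_0^\infty\frac{\kappa^{N-r-1}\,d\kappa}{D_1^{n_1+1}D_2^{n_2+1}D_3^{n_3+1}} .
$$

For $j,k\ge0$, define $n=j+k$, $w_{jk}=\kappa^nm_h^{2j}m_t^{2k}$ and $z_{jk}=w_{jk}/(D_1^{j+1}D_2^{n+1}D_3^{k+1})$. Applying the last formula term by term gives

$$
\begin{aligned}
\int_x\frac1\Delta&=\sum_{j,k}\int\!\kappa\,d\kappa\,\frac{z_{jk}}{n+1},\qquad
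\int_x\frac{x_2}\Delta=\sum_{j,k}\int\!\kappa\,d\kappa\,\frac{\kappa\,z_{jk}}{(n+2)D_2},\\
\int_x\Big[2\ln\frac\Delta{\Delta_0}-\frac{x_2\rho}\Delta\Big]&=-\sum_{n\ge1}\int\!\kappa\,d\kappa\,\frac{\kappa\,z_{jk}}{n+1}.
\end{aligned}\tag{10}
$$

With $R_i=(f_i+i\sqrt\kappa)^{-1}$, the fermion numerators become products of resolvents:

$$
\langle R_1R_2\rangle=\frac{f_1f_2-\kappa}{D_1D_2},\qquad
\langle R_1R_2\bar R_2\rangle=\frac{f_1}{D_1D_2},\qquad
\langle R_1R_2(\bar R_2-R_2)\rangle=\frac{2\kappa(f_1+f_2)}{D_1D_2^2}.\tag{11}
$$

At zero external momenta the $a_c^\dagger\cdots b_t$ terms add up to $\Sigma'(v)$. By Eq. (6), $\Sigma$ is odd in $h$. Hence

$$
\Sigma'(v)-\Sigma(v)/v=2v^2\,\Sigma[v,-v,v,-v],\tag{12}
$$

where square brackets denote a divided difference. The ultraviolet pole is linear in $h$, so it drops out.

Let subscripts $\pm$ refer to $h=\pm v$. The Leibniz rule for divided differences, applied to $(F+i\sqrt\kappa)R=1$ and $(\kappa+S)G=1$, gives

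$$
\begin{aligned}
R[v,-v]&=-R_+YR_-,\qquad R[v,-v,v]=R_+YR_-YR_+,\\
R[v,-v,v,-v]&=-R_+YR_-YR_+YR_-,\\
G[v,-v]&=-G_+AG_-,\qquad G[v,-v,v]=G_+AG_-AG_+-G_+\Lambda G_+,\\
G[v,-v,v,-v]&=-G_+AG_-AG_+AG_-+G_+\Lambda G_+AG_-+G_+AG_-\Lambda G_- .
\end{aligned}\tag{13}
$$

The same formulas hold with $v\to-v$.

Collecting Eqs. (8)–(13), we obtain the complete amplitude:

$$
16\pi^2g_R=\int_0^\infty\!\kappa\,d\kappa\;a_c^\dagger\Big\{-2v^2\,W\,b_t+\sum_{n\ge1}\frac{w_{jk}}{n+1}\,U_{jk}\,b_t+m_t\sum_{n\ge0}w_{jk}\,V_{jk}\,a_t\Big\}.\tag{14}
$$

Here $W=\sum_{r=0}^3\langle R[h_0,\dots,h_r]\rangle\otimes G[h_r,\dots,h_3]$, with $(h_0,\dots,h_3)=(v,-v,v,-v)$. The other operators are evaluated at $h=v$:

$$
\begin{aligned}
U_{jk}&=E^j\langle RYR\rangle E^n\otimes G^{k+1}+\langle R\rangle E^k\otimes G^{j+1}S'G^{n+1},\\
V_{jk}&=\frac{E^j\big\langle RYR\,[\theta_nR+(1-\theta_n)\bar R]\big\rangle E^n\otimes G^{k+1}}{n+1}
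+\frac{\kappa E^{k+1}\otimes G^{j+1}S'G^{n+2}}{n+2},
\end{aligned}\tag{15}
$$

where $\theta_n=(n+1)/(2n+4)$. Every integral in Eq. (14) converges.

As a check, take a loop of type (S) with all masses equal to $M$. The term of $16\pi^2g_R$ linear in $A$ is $(m_t^2+m_h^2)\,a_c^\dagger Ab_t/(24M^3)$. Its $m_t^2$ part agrees in magnitude with Eq. (18) of Ref. [7].

The amplitude printed in Ref. [10] is not finite. In the self-energy of its Fig. 2(b), the chirality flip carries the squark mass instead of the $\tilde X$ mass. The pole is then proportional to the $\tilde Q_5^{c*}$–$\tilde U_5$ entry of $S^{1/2}$, and no other term cancels it. We cannot tell whether this entered the numerical work of that paper.

### B. The upper bound

All norms of matrices are operator norms. Fix $M>m_t$, $y\ge\|Y\|$ and $\ell\ge\|\Lambda\|$. For the matrix (2), $\|Y\|=\max(|y_4|,|y_5|)$. Put $\epsilon=m_t^2/M^2$, $K^2=\kappa+M^2$ and

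$$
\nu(\kappa)=\sup_{s\ge M^2}\frac{2\sqrt s}{\kappa+s}=\begin{cases}2M/K^2,&\kappa\le M^2,\\ 1/\sqrt\kappa,&\kappa\ge M^2.\end{cases}
$$

This function satisfies $2M/K^2\le\nu\le2/K$.

When the scalar masses are at least $M$, let $\eta,\eta'$ be numbers such that, for all $\kappa$,

$$
\|G_+^{1/2}AG_-^{1/2}\|\le\eta\,\nu,\qquad\|G_+^{1/2}S'G_+^{1/2}\|\le\eta'\nu .\tag{16}
$$

One choice that always works is

$$
\eta=\|A\|/(2M),\qquad\eta'=\eta+v\ell/M .\tag{17}
$$

Section III C gives a choice that does not depend on $A$. Define

$$
\begin{aligned}
\mathcal B_F&=\frac{y}{M^2}\Big[2y^2v^2+\frac{2m_t^2+m_h^2}{4(1-\epsilon)}\Big],&
\mathcal C_F&=\frac{3y^2\,vm_t}{M^2(1-\epsilon)^2},\\
\mathcal B_S&=\frac1{M^2}\Big[2v^2(c_1\eta^3+2c_2\ell\eta)+\frac{c_2\eta'(m_t^2+m_h^2)}{2(1-\epsilon)}\Big],&
\mathcal C_S&=\frac{(2\ell+5\eta\eta')\,vm_t}{4M^2(1-\epsilon)^2},\\
\mathcal B_\times&=\frac{v^2y\,(2y\eta+4\eta^2+\ell)}{M^2},&
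\mathcal C_\times&=\frac{y(2\eta+\eta')\,vm_t}{M^2(1-\epsilon)^2},
\end{aligned}\tag{18}
$$

with $c_1=\frac\pi8+\frac16+\frac12\ln2\simeq0.906$ and $c_2=\frac\pi{16}+\frac14\simeq0.446$.

**Theorem.** For any number of fields and any mixings and phases,

$$
16\pi^2|g_R|\le\|a_c\|\,\big(\|b_t\|\,\mathcal B+\|a_t\|\,\mathcal C\big)\tag{19}
$$

in each of the following cases.

1. $S$ is independent of $h$, and the fermion masses are at least $M$. Then $(\mathcal B,\mathcal C)=(\mathcal B_F,\mathcal C_F)$ for arbitrary scalar masses. For loop (F) one may take $\mathcal B=\mathcal B_F/2$.
2. $F$ is independent of $h$, and the scalar masses are at least $M$. Then $(\mathcal B,\mathcal C)=(\mathcal B_S,\mathcal C_S)$ for arbitrary fermion masses.
3. All masses are at least $M$. Then $\mathcal B=\mathcal B_F+\mathcal B_S+\mathcal B_\times$ and $\mathcal C=\mathcal C_F+\mathcal C_S+\mathcal C_\times$.

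**Proof.** On a line with masses at least $M$, we have $\|R_\pm\|\le1/K$ and $\|G_\pm\|\le1/K^2$. On the other line we use

$$
\|\kappa E\|\le1,\qquad\|\kappa G\|\le1,\qquad\|\kappa\langle R\rangle\|\le\sqrt\kappa/2,
$$

which hold for any masses. To apply Eq. (16), we write each $G$ as $G^{1/2}G^{1/2}$.

The indices $j,k$ then contribute a factor $u^jw^k$, where

$$
u=\kappa m_h^2/K^4\ \le\ w=m_t^2/K^2\ \le\ \epsilon .
$$

For fixed $n\ge1$, the mean of $u^jw^{n-j}$ over $j$ is at most $w^{n-1}(u+w)/2$. Therefore

$$
\sum_{n\ge1}\frac{u^jw^k}{n+1}\le\frac{u+w}{2(1-\epsilon)} .\tag{20}
$$

*Terms containing $b_t$.* The $r=3$ term of $W$ and the first term of $U$ contribute at most

$$
\int d\kappa\,\Big[\frac{2v^2y^3}{K^4}+\frac{y\,(u+w)}{2(1-\epsilon)K^2}\Big]=\mathcal B_F .
$$

The $r=0$ term of $W$ and the second term of $U$ contribute at most

$$
\int d\kappa\,\frac{\sqrt\kappa}2\Big[2v^2\Big(\frac{\eta^3\nu^3}{K^2}+\frac{2\ell\eta\nu}{K^4}\Big)+\frac{\eta'\nu\,(m_t^2+m_h^2)}{2(1-\epsilon)K^4}\Big]=\mathcal B_S .
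$$

Here we used $u\le m_h^2/K^2$ and the elementary integrals

$$
\int d\kappa\,\frac{\sqrt\kappa\,\nu^3}{2K^2}=\frac{c_1}{M^2},\qquad\int d\kappa\,\frac{\sqrt\kappa\,\nu}{2K^4}=\frac{c_2}{M^2}.
$$

The terms $r=1,2$ occur only in case 3. With $\nu\le2/K$, they contribute at most

$$
2v^2\int\kappa\,d\kappa\,\frac{2y^2\eta+y(4\eta^2+\ell)}{K^6}=\mathcal B_\times .
$$

In loop (F), the scalars enter these terms only through the $X$–$X'$ entry of $(\kappa G)^{k+1}$. An off-diagonal entry of a Hermitian matrix lying between 0 and 1 has modulus at most $1/2$. This gives the extra factor in case 1.

*Terms containing $a_t$.* Regard $V_{jk}$ as a function of $h$, with $S'(h)=A+2h\Lambda$. Equation (6) gives $PV_{jk}(h)P=-V_{jk}(-h)$, and hence

$$
a_c^\dagger V_{jk}(v)a_t=\tfrac12\,a_c^\dagger\,[V_{jk}(v)-V_{jk}(-v)]\,a_t .
$$

We change the factors one at a time, using

$$
R_+-R_-=-2vR_-YR_+,\qquad G_+-G_-=-2vG_-AG_+,\qquad S'(v)-S'(-v)=4v\Lambda .
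$$

Changing one $R$ or $\bar R$ multiplies the norm estimate by $vy/K$. Changing one $G$ multiplies it by $v\eta\nu$. The factor $S'(\pm v)$ always remains between two copies of $G_\pm$, so Eq. (16) applies to it.

The two terms of $\kappa\,w_{jk}V_{jk}$ have the following estimates and numbers of factors.

| term | norm estimate | factors $R,\bar R$ | factors $G$ |
|---|---|---|---|
| first | $y\,u^jw^k/[(n+1)K^3]$ | $3+2j+2n$ | $k+1$ |
| second | $\kappa\eta'\nu\,u^jw^k/[(n+2)K^4]$ | $2k+2$ | $j+n+3$ |

Changing $S'$ adds $2v\ell\,\kappa\,u^jw^k/[(n+2)K^6]$. The sums over $j+k=n$ are

$$
\begin{gathered}
\sum\frac{3+2j+2n}{n+1}=3(n+1),\qquad\sum\frac{j+n+3}{n+2}=\frac{3(n+1)}2,\qquad\sum\frac2{n+2}\le n+1,\\
\sum\frac{k+1}{n+1}\le n+1,\qquad\sum\frac{2k+2}{n+2}=n+1 .
\end{gathered}
$$

Since $u^jw^k\le\epsilon^n$ and $\sum_n(n+1)\epsilon^n=(1-\epsilon)^{-2}$, the total is at most

$$
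\frac{vm_t}{(1-\epsilon)^2}\int d\kappa\,\Big\{\frac{3y^2}{K^4}+\Big[\frac{\kappa\ell}{K^6}+\frac{3\kappa\eta\eta'\nu^2}{2K^4}\Big]+\Big[\frac{y\eta\nu}{K^3}+\frac{\kappa y\eta'\nu}{K^5}\Big]\Big\}.
$$

The first group gives $\mathcal C_F$. The second gives $\mathcal C_S$, because $\int d\kappa\,\kappa\nu^2/K^4=5/(6M^2)$. The third occurs only in case 3, and $\nu\le2/K$ bounds it by $\mathcal C_\times$. ∎

### C. Eliminating the trilinear couplings

The choice (17) grows with the trilinear terms. Vacuum stability removes this dependence.

Keep only $h$ and one color component of $\phi$, with all other fields at their vacuum values. Relative to the vacuum, the potential is

$$
\mathcal V=\tfrac14\lambda_H(h^2-v^2)^2+\phi^\dagger S(h)\phi+\mathcal V_4(\phi),\qquad\mathcal V_4\le\lambda_\phi|\phi|^4 .
$$

**Lemma.** Suppose that $\mathcal V\ge0$, that $\eta^2\ge\ell+\sqrt{\lambda_H\lambda_\phi}$, and that the scalar masses are at least $M\ge\eta v$. Then Eq. (16) holds with this $\eta$ and with

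$$
\eta'=\eta+v\,\|\eta^2-\Lambda\|/M .\tag{21}
$$

**Proof.** Minimizing over the length of $\phi$ gives $S(h)\ge-\sqrt{\lambda_H\lambda_\phi}\,|h^2-v^2|$.

Take a unit vector $\psi=\psi_1+\psi_2$, with $P\psi_1=-\psi_1$ and $P\psi_2=\psi_2$. Put

$$
z=\psi_1^\dagger A\psi_2,\qquad\bar s=\psi^\dagger(S_0+v^2\Lambda)\psi,\qquad s=\psi^\dagger S(v)\psi=\bar s+2v\,{\rm Re}\,z .
$$

Rephasing $\psi_2$ leaves $\bar s$ unchanged and can turn $z$ into $-|z|$. For $h\ge v$, the inequality for $S(h)$ therefore gives

$$
\bar s-2h|z|+\eta^2(h^2-v^2)\ge0 .
$$

This also holds for $0\le h\le v$, because $\bar s-2v|z|\ge M^2\ge\eta^2v^2$.

Choosing $h=|z|/\eta^2$ gives $\bar s\ge|z|^2/\eta^2+\eta^2v^2$, which is equivalent to

$$
|z+\eta^2v|\le\eta\sqrt s .
$$

Now $\psi^\dagger AP\psi=2i\,{\rm Im}\,z$ and $\psi^\dagger(A+2\eta^2v)\psi=2\,{\rm Re}(z+\eta^2v)$. So each of the Hermitian matrices $O=iAP$ and $O=A+2\eta^2v$ satisfies $|\psi^\dagger O\psi|\le2\eta\sqrt s$. It follows that

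$$
\|G_+^{1/2}OG_+^{1/2}\|=\sup_\psi\frac{|\psi^\dagger O\psi|}{\kappa+s}\le\eta\nu .
$$

The first inequality in Eq. (16) follows from $G_-^{1/2}=PG_+^{1/2}P$. The second follows from $S'=(A+2\eta^2v)-2v(\eta^2-\Lambda)$ and $2/K^2\le\nu/M$. ∎

### D. Sharpness

Take $m_Q=m_U=m$ and $y_5=-y_4=y$, all real. Then $F(h)^2=m^2+y^2h^2$, so both exotic quarks have mass $M=(m^2+y^2v^2)^{1/2}$. One finds

$$
R_+YR_-=\frac{Y}{K^2},\qquad a_c^\dagger\langle RYR\rangle b_t=\frac{2y^2v^2-K^2}{K^4}\,a_c^\dagger Yb_t .
$$

Keep only $\lambda_1^c$ and $\lambda_2^t$, and take maximal $X$–$X'$ mixing with $m_{X_1}\to0$ and $m_{X_2},\mu_X\to\infty$. Loop (S) vanishes in this limit, and Eq. (14) becomes

$$
16\pi^2|g_R|=|\lambda_1^c\lambda_2^t|\,\frac{y}{2M^2}\,\Big|2y^2v^2-\frac{2m_t^2+m_h^2}4+\dots\Big| .
$$

The omitted terms are smaller than those shown by $O(\epsilon)$. Thus, for $M\gg m_t$, the bound $\mathcal B_F/2$ is attained within the BLMSSM both for $yv\gg m_t$ and for $yv\ll m_t$. We do not claim that the other coefficients, or their sum, are attained.

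### E. Departure from alignment

The vertex is linear in the Higgs direction, and the top Yukawa coupling of $h^0$ is $m_t\cos\alpha/(v\sin\beta)$. For general $\alpha$, therefore,

$$
g_R(\alpha)=\frac{\cos\alpha}{\sin\beta}\,g_R-\frac{\cos(\beta-\alpha)}{\sin\beta}\,\Gamma_d .\tag{22}
$$

The vertex $\Gamma_d$ has an external $H_d^0$. It is given by Eq. (14) without $W$, with $U_{00}$ included, and with $Y,S'$ replaced by $\partial F/\partial v_d,\ \partial S/\partial v_d$.

For the exotic loops, call the norms of these two matrices $y_d=|Y_{u_5}|/\sqrt2$ and $\sigma_d$. Let $m_{X_2}$ be the heavier $X$ mass.

The matrix $\kappa G$ of loop (F) lies between $\kappa/(\kappa+m_{X_2}^2)$ and 1. Its off-diagonal entry is therefore at most $m_{X_2}^2/[2(\kappa+m_{X_2}^2)]$ in modulus. So $U_{00}$ contributes at most $\frac12y_d[1+\ln_+(m_{X_2}^2/M^2)]$, where $\ln_+=\max(\ln,0)$.

The remaining terms are bounded by the norm estimates of Section III B, without using $P$. The sum of both loops satisfies $16\pi^2|\Gamma_d|\le\lambda^2\mathcal D$, where

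$$
\mathcal D=\frac{y_d}2\ln_+\frac{m_{X_2}^2}{M^2}+\frac1{1-\epsilon}\Big[y_d\Big(\frac12+\frac{2m_t}M\Big)+\frac{\sigma_d}M\Big(\frac\pi4+\frac{m_t}{2M}\Big)\Big].\tag{23}
$$

## IV. Numerical analysis

All numbers below come from substitution in the closed formulas above, and final bounds are rounded upward. We take $m_t=172.5$ GeV, $m_h=125.2$ GeV, $v=246.2$ GeV and the leading-order width $\Gamma(t\to bW)=1.48$ GeV. Then

$$
{\rm Br}(t\to ch)=\frac{m_t(1-m_h^2/m_t^2)^2}{32\pi\,\Gamma(t\to bW)}\big(|g_L|^2+|g_R|^2\big)\le0.26\,\big(|g_L|^2+|g_R|^2\big).
$$

### A. Arbitrary soft terms

We work in the alignment limit and assume the following.

- The Yukawa couplings obey $|Y_{u_4}|,|Y_{u_5}|,|\lambda_Q|,|\lambda_U|\le1$ and $Y_t,Y_b\le1.15$.
- The gauge couplings obey $g_s^2\le1.15$, $g^2\le0.43$, $g'^2\le0.13$ and $g_B\le0.4$. The charges obey $|B_4|,|1+B_4|\le5/2$.
- The vacuum is the global minimum of the tree-level potential. We allow any $\lambda_H\le m_h^2/2v^2<0.36^2$, which includes the tree-level value.

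Let $x$ and $\bar x$ be the squared norms of the color-triplet and antitriplet components of $\phi$. The quartic $F$-terms are at most $Y_{\max}^2x\bar x$, where $Y_{\max}$ is the largest Yukawa coupling involved. The color $D$-term is $g_s^2(x-\bar x)^2/6$. With $B_{\max}$ the largest modulus of the baryon charge, we get

$$
\lambda_\phi\le\max\Big(\frac{Y_{\max}^2}4,\frac{g_s^2}6\Big)+\frac{g^2}8+\frac{2g'^2}9+\frac{g_B^2B_{\max}^2}2<1 .
$$

This holds for exotic and ordinary squarks, and in both cases $-0.06\le\Lambda\le0.55$. The Lemma therefore applies with $\ell=0.55$, $\eta^2=0.91$ and $\eta'\le1.193$ for $M\ge1$ TeV.

At $M=1$ TeV, Eq. (18) gives the following values. For larger $M$ they fall at least as fast as $M^{-2}$.

| loop | case | $y$ | $\mathcal B$ | $\mathcal C$ |
|---|---|---|---|---|
| exotic quarks with $X$ | 1 | $1/\sqrt2$ | 0.029 | 0.068 |
| squarks with $\tilde X$, gluino or $U(1)_B$ gaugino | 2 | 0 | 0.165 | 0.077 |
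| squarks with neutralinos or charginos | 3 | 0.47 | 0.332 | 0.173 |

The two exotic loops together give $16\pi^2|g_{L,R}|\le0.339\,\lambda^2$ at 1 TeV. If all exotic quarks and squarks have mass at least $M\ge1$ TeV, then

$$
\boxed{\ {\rm Br}(t\to ch)_{\rm exotic}\le2.4\times10^{-6}\,\lambda^4\,\Big(\frac{1\ {\rm TeV}}M\Big)^4\ }\tag{24}
$$

This holds for all trilinear terms, mass splittings, phases and $X$-sector masses. At $M=1$ TeV, reaching the ATLAS limit would require $\lambda>3.4$, and reaching $10^{-3}$ would require $\lambda>4.5$.

We can add the remaining superpartner loops.

- For the gluino and the $U(1)_B$ gauginos, the products of coupling norms, including color, sum to $8g_s^2/3+2g_B^2/9\le3.11$. At 1 TeV they contribute at most $0.76$ to $16\pi^2|g_{L,R}|$.
- For neutralinos, $\|a_c\|\le0.48$, $\|b_c\|\le0.35$ and $\|a_t\|,\|b_t\|\le1.25$.
- For charginos, $\|a_c\|\le0.66$, $b_c=0$ and $\|a_t\|,\|b_t\|\le1.33$.

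The last two loops together contribute at most $0.75$ to $16\pi^2|g_R|$ and $0.23$ to $16\pi^2|g_L|$.

Now suppose that $\lambda\le1$, and that the ordinary squarks, neutralinos and charginos also have mass at least $M$. Adding all amplitudes in modulus gives

$$
{\rm Br}(t\to ch)_{\rm exotic+superpartners}\le5.5\times10^{-5}\,\Big(\frac{1\ {\rm TeV}}M\Big)^4 .\tag{25}
$$

The only one-loop diagrams left out contain down-type quarks. For $m_A\to\infty$ they reduce to the negligible SM amplitude. The scans of Refs. [5,6] find smaller MSSM values at the points they sample, whereas Eq. (25) holds at every point that meets our assumptions.

### B. The parameters of Ref. [10]

Here we use Eq. (17), so no stability assumption is needed. We take the parameters of Fig. 3 of Ref. [10], with $m_{\tilde Q_4}\ge0.7$ TeV and $\lambda\le0.6$. We derive the spectrum from the Lagrangian of that paper and quote masses in TeV.

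We have $m_Q=0.474$, $m_U=0.949$, $|y_4|\le0.54$ and $|y_5|\le0.012$. The lighter exotic quark is then heavier than $0.46$.

The $U(1)_B$ $D$-term shifts each squared scalar mass by $-0.3$ per unit of baryon number. The off-diagonal entries of the doublet and singlet blocks of $S_0$ are

$$
\lambda_Q(\mu_B\bar v_B-A_{BQ}v_B)/\sqrt2=0,\qquad\lambda_U(\mu_Bv_B-A_{BU}\bar v_B)/\sqrt2=-0.712 .
$$

The two blocks are thus

$$
\begin{pmatrix}m_{\tilde Q_4}^2-0.225&0\\0&1.975\end{pmatrix}\ge0.265,\qquad\begin{pmatrix}1.15&-0.712\\-0.712&2.35\end{pmatrix}\ge0.819 .
$$

The four entries of the doublet–singlet block of $A$ are bounded in modulus by

$$
|y_4|(|A_{u_4}|+|\mu|\cot\beta),\quad|y_5|(|A_{u_5}|+|\mu|\tan\beta),\quad|y_4|m_U+|y_5|m_Q,\quad|y_4|m_Q+|y_5|m_U .
$$

Adding these in quadrature gives $\|A\|\le0.76$. Also $\ell=0.34$ is allowed, and $v^2\Lambda\ge-0.003$.

Hence $S(v)$ is bounded below by the smaller eigenvalue of $\left(\begin{smallmatrix}0.262&0.188\\0.188&0.816\end{smallmatrix}\right)$, which exceeds $0.45^2$. We may take $M=0.45$, and Eq. (18) gives

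$$
\mathcal B_F/2\le0.077,\qquad\mathcal C_F\le0.253,\qquad\mathcal B_S\le0.541,\qquad\mathcal C_S\le0.363 .
$$

For Eq. (23) we have $y_d\le0.027$ and $m_{X_2}^2\le5.2$. We also have $\sigma_d\le0.5$, which is dominated by the entry $|\mu Y_{u_4}|/\sqrt2$. These give $\mathcal D\le1.36$. With $\tan\beta=2$, Eq. (22) yields the following bounds.

| Higgs mixing | upper bound on ${\rm Br}(t\to ch)_{\rm exotic}$ |
|---|---|
| $\cos(\beta-\alpha)=0$ | $4.2\times10^{-6}$ |
| $\lvert\cos(\beta-\alpha)\rvert\le0.1$ | $5.7\times10^{-6}$ |
| any $\alpha$ | $2.3\times10^{-5}$ |

Reference [10] quotes rates of order $10^{-4}$ at $m_{\tilde Q_4}=0.79$ TeV in this parameter set, and a maximum of $10^{-3}$. The exotic loops cannot produce either value here, for any Higgs mixing angle.

## V. Summary

We have derived the on-shell one-loop amplitude for $t\to ch$ in the BLMSSM, Eq. (14), in a form where finiteness and decoupling are explicit. It gives the bound (19) for any sector of new scalars and fermions that do not mix with SM fields. For a stable vacuum, the bound does not depend on the trilinear couplings.

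Under the assumptions of Section IV A, with couplings $\lambda\le1$ and masses above 1 TeV, the exotic loops give at most $2.4\times10^{-6}$. This is more than 400 times smaller than the maximum reported in Ref. [10]. All exotic and superpartner loops together stay at least a factor of six below the present LHC limit. A signal near that limit would therefore exclude this whole region of the model.

These results hold at one loop with $m_c=0$. Metastable vacua are covered by Eq. (17), but not by Eqs. (24) and (25).

## References

[1] G. Eilam, J. L. Hewett and A. Soni, Phys. Rev. D 44, 1473 (1991), erratum 59, 039901 (1999); B. Mele, S. Petrarca and A. Soddu, Phys. Lett. B 435, 401 (1998).

[2] ATLAS Collaboration, arXiv:2404.02123.

[3] CMS Collaboration, arXiv:2407.15172.

[4] J. Guasch and J. Solà, Nucl. Phys. B 562, 3 (1999).

[5] J. Cao, C. Han, L. Wu, J. M. Yang and M. Zhang, arXiv:1404.1241.

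[6] A. Dedes, M. Paraskevas, J. Rosiek, K. Suxho and K. Tamvakis, arXiv:1409.6546.

[7] Y. Liu, B. Yan and R. Zhang, arXiv:2103.07859.

[8] P. Fileviez Pérez and M. B. Wise, JHEP 08, 068 (2011).

[9] T.-F. Feng, S.-M. Zhao, H.-B. Zhang, Y.-J. Zhang and Y.-L. Yan, arXiv:1303.0047.

[10] T.-J. Gao, T.-F. Feng, F. Sun, H.-B. Zhang and S.-M. Zhao, arXiv:1404.3289.

[11] B. A. Kniehl and M. Spira, Z. Phys. C 69, 77 (1995).

[12] A. I. Davydychev, Phys. Lett. B 263, 107 (1991).

[13] A. Dedes, M. Paraskevas, J. Rosiek, K. Suxho and K. Tamvakis, arXiv:1504.00960.

[14] J.-M. Frère, D. R. T. Jones and S. Raby, Nucl. Phys. B 222, 11 (1983); J. A. Casas and S. Dimopoulos, Phys. Lett. B 387, 107 (1996).
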